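\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\LSI}{\mathrm{LSI}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The Otto--Villani theorem on metric spaces]
{A short proof of the Otto--Villani theorem on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott and Villani proved that on a compact measured length space,
(1) a Talagrand inequality implies a Poincar\'e inequality and
(2) under doubling and local Poincar\'e assumptions, a log Sobolev
inequality implies a Talagrand inequality. We give short proofs, with the
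same constants, on an arbitrary compact metric space. For (2), the
Hamilton--Jacobi equation is replaced by a comparison between two explicit
minimization problems, which is iterated along a geometric sequence.
\end{abstract}

\maketitle

Otto and Villani \cite{OV} discovered that on a Riemannian manifold,
Talagrand's transport inequality lies between the log Sobolev inequality
and the Poincar\'e inequality. Bobkov, Gentil and Ledoux \cite{BGL} found
a second approach, through the Hamilton--Jacobi equation. Lott and Villani
\cite{LV} carried it over to length spaces with the help of Cheeger's
differentiation theory \cite{Cheeger}. For this reason, their passage from
log Sobolev to Talagrand requires a doubling measure and a local
Poincar\'e inequality.

These hypotheses are now known to be unnecessary. There are proofs on
metric spaces by tensorization and Herbst's argument, followed by large
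deviations \cite{Gozlan} or by the law of large numbers \cite{GRS13}; by
the heat flow \cite{GL}; and by the Euler--Lagrange equation of a
functional on probability measures \cite{FGJ}. The most direct earlier
proof that we know is that of Gozlan, Roberto and Samson \cite{GRS14}.
They run the argument of \cite{BGL} using a pointwise Hamilton--Jacobi
inequality, which was also found by Ambrosio, Gigli and Savar\'e
\cite{AGS}. In that proof one studies how the minimizers in the Hopf--Lax
formula vary in space and time, computes one-sided time derivatives,
differentiates an exponential integral, and integrates the resulting
differential inequality.

The purpose of this note is to show that all four of these steps can be
omitted. We keep the quantity considered in \cite{BGL}, but take its
exponent to be negative, so that it becomes a minimum over measures of a
minimum over points. The minimizers for one value of the parameter then
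serve as competitors for a larger value. The log Sobolev inequality says
that this does not increase the cost. There is no error term, so the
comparison can simply be repeated. The only result from optimal transport
that we quote is Kantorovich's theorem.

\section{Main results}

Let $(X,d)$ be a compact metric space and let $\nu$ be a Borel probability
measure on it. Our notation is as follows.
\smallskip

- For $f$ in the space $\Lip(X)$ of Lipschitz functions and $\delta>0$, put
\begin{equation}\label{slope}
G_\delta f(x)=\sup_{0<d(x,y)<\delta}\frac{[f(x)-f(y)]_+}{d(x,y)},
\qquad
|\nabla^-f|(x)=\lim_{\delta\to0^+}G_\delta f(x),
\end{equation}
where $a_+=\max(a,0)$ and an empty supremum is zero. Thus $|\nabla^-f|$ is
the \emph{subgradient norm} of \cite{LV}. The functions $G_\delta f$ are
lower semicontinuous and are bounded by the Lipschitz constant of $f$.
\smallskip

- The \emph{relative entropy} of a probability measure $\mu$ is
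$H(\mu)=\int_X\rho\log\rho\,d\nu$ if $\mu=\rho\nu$, and $H(\mu)=\infty$ if
$\mu$ has no density with respect to $\nu$.
\smallskip

- $W_2(\mu,\nu)^2$ is the infimum of $\int d(x,y)^2\,d\pi(x,y)$ over
couplings $\pi$ of $\mu$ and $\nu$. By Kantorovich's theorem
\cite[Theorem~1.3]{Villani}, the infimum is attained and
\begin{equation}\label{duality}
\frac{W_2(\mu,\nu)^2}{2}
=\sup_{g\in C(X)}\left[\int_XQg\,d\nu-\int_Xg\,d\mu\right],
\qquad
Qg(x)=\inf_{y\in X}\left[g(y)+\frac{d(x,y)^2}{2}\right].
\end{equation}
\smallskip

Given $K>0$, the three inequalities in question are these.
\smallskip

$\bullet$ The \emph{log Sobolev inequality} $\LSI(K)$: whenever
$f\in\Lip(X)$ and $\int_Xf^2\,d\nu=1$,
\begin{equation}
H(f^2\nu)\le\frac2K\int_X|\nabla^-f|^2\,d\nu.
\end{equation}

$\bullet$ The \emph{Talagrand inequality} $T(K)$: for every probability
measure $\mu$,
\begin{equation}
W_2(\mu,\nu)^2\le\frac2K\,H(\mu).
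\end{equation}

$\bullet$ The \emph{Poincar\'e inequality} $P(K)$: whenever $h\in\Lip(X)$
and $\int_Xh\,d\nu=0$,
\begin{equation}
\int_Xh^2\,d\nu\le\frac1K\int_X|\nabla^-h|^2\,d\nu.
\end{equation}

\begin{theorem}\label{main}
Let $(X,d)$ be a compact metric space with a Borel probability measure
$\nu$, and let $K>0$.
\smallskip

(i) $T(K)$ implies $P(K)$.
\smallskip

(ii) $\LSI(K)$ implies $T(K)$.
\end{theorem}

This contains \cite[Theorem~1.8]{LV}, where $X$ is a length space and
part (ii) carries the two extra hypotheses mentioned above. The more
general statement is known \cite{GRS13,GRS14}; our contribution is the
proof of (ii). For (i) we use the linearization argument of \cite{OV},
written so as to apply to the subgradient norm.

Section~\ref{secE} contains the comparison on which (ii) rests.
Section~\ref{secproof} proves the theorem and ends with the small change
that removes the compactness assumption.

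\section{Free energy}\label{secE}

We begin with the Gibbs variational principle. Given a bounded Borel
function $u$ and $q>0$, put $Z=\int_Xe^{-u/q}\,d\nu$ and
$\sigma=Z^{-1}e^{-u/q}\nu$. Then every probability measure $\mu$ satisfies
\begin{equation}\label{gibbs}
\int_Xu\,d\mu+qH(\mu)\ge-q\log Z,
\qquad\text{with equality for }\mu=\sigma.
\end{equation}
Indeed, if $H(\mu)<\infty$ then the difference of the two sides is
$q\int_X\log(d\mu/d\sigma)\,d\mu$, which is nonnegative by Jensen's
inequality.

\begin{definition}
Fix $g\in C(X)$ and $\lambda>0$. For $r>0$, put
\begin{equation}\label{ur}
u_r(x)=\inf_{y\in X}
\left[g(y)+\Bigl(1+\frac1r\Bigr)\frac{d(x,y)^2}{2}\right].
\end{equation}
The free energy is the following infimum over probability measures on $X$:
\begin{equation}\label{Er}
E(r)=\inf_\mu\left[\int_Xu_r\,d\mu+\frac{1+r}{\lambda}\,H(\mu)\right].
\end{equation}
\end{definition}

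We have $Qg\le u_r\le g$. Also $u_r\in\Lip(X)$, since each function of $x$
in \eqref{ur} has Lipschitz constant at most $(1+1/r)\diam(X)$.

Increasing $r$ lowers the price of distance and raises the price of
entropy. Part (iii) of the next lemma says that the first effect pays for
the second.

\begin{lemma}\label{key}
(i) For all $r>0$ and all $\mu$,
$E(r)\le\int_Xg\,d\mu+\frac{1+r}{\lambda}H(\mu)$.
\smallskip

(ii) $\liminf_{r\to\infty}E(r)\ge\int_XQg\,d\nu$.
\smallskip

(iii) If $\LSI(K)$ holds and $\lambda<K$, then $E(Kr/\lambda)\le E(r)$ for
all $r>0$.
\end{lemma}

\begin{remark}
With $t=r/(1+r)$, the function $u_r$ is the Hopf--Lax transform $Q_tg$,
and $E(r)=\log\|e^{Q_tg}\|_{L^a(\nu)}$ with $a=-\lambda(1-t)$. So (iii) is
a case of the hypercontractivity introduced in \cite{BGL}. Combining
\eqref{duality} with \eqref{gibbs} goes back to Bobkov and G\"otze
\cite{BG}. The slope bound obtained from \eqref{space} below is standard;
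see \cite[Section~3]{AGS} and \cite[Section~2]{GRS14}. Inequality
\eqref{pay} has the same flavor as the $(\tau)$-log Sobolev inequality of
\cite{GRS13}. The idea of applying the log Sobolev inequality to the
minimizer of a functional built from entropy and transport cost appears
in \cite{FGJ}. There the minimizer has to be shown to exist and then
characterized, while here it is given by \eqref{gibbs}.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{key}]
Part (i) holds because $u_r\le g$.

Write $q=(1+r)/\lambda$. Since $u_r\ge Qg$ and $Qg$ is bounded,
\eqref{gibbs} gives
\[
E(r)\ge-q\log\int_Xe^{-Qg/q}\,d\nu=\int_XQg\,d\nu+O(1/q)
\]
as $r\to\infty$. This is (ii).

For (iii), put $s=Kr/\lambda>r$. By \eqref{gibbs}, the infimum defining
$E(r)$ is attained at $\sigma=f^2\nu$, where $f\in\Lip(X)$ is a positive
multiple of $e^{-u_r/(2q)}$. Fix $x\in X$, let $y$ attain the infimum in
\eqref{ur}, and put $D=d(x,y)$. Using this same $y$ as a competitor for
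$u_r(z)$, where $z\in X$ is arbitrary, and for $u_s(x)$, we get
\begin{align}
u_r(z)-u_r(x)&\le
\Bigl(1+\frac1r\Bigr)\frac{(D+d(x,z))^2-D^2}{2},\label{space}\\
u_r(x)-u_s(x)&\ge\frac{s-r}{2rs}\,D^2.\label{param}
\end{align}
From $1-e^{-a}\le a$ we have
$f(x)-f(z)\le f(x)\,(u_r(z)-u_r(x))/(2q)$. As $(1+1/r)/q=\lambda/r$,
inequality \eqref{space} yields
$|\nabla^-f|(x)\le\frac{\lambda}{2r}Df(x)$. By $Kr=\lambda s$ and
\eqref{param},
\[
\frac2K\,|\nabla^-f|(x)^2
\le\frac{\lambda}{2rs}\,D^2f(x)^2
\le\frac{\lambda}{s-r}\,\bigl(u_r(x)-u_s(x)\bigr)f(x)^2.
\]
Integrating the two outer terms and applying $\LSI(K)$, we find
\begin{equation}\label{pay}
\frac{s-r}{\lambda}\,H(\sigma)\le\int_X(u_r-u_s)\,d\sigma.
\end{equation}
Now use $\sigma$ as a competitor for $E(s)$:
\[
E(s)\le\int_Xu_s\,d\sigma+\frac{1+s}{\lambda}H(\sigma)
\le\int_Xu_r\,d\sigma+\frac{1+r}{\lambda}H(\sigma)=E(r).\qedhere
\]
\end{proof}

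\section{Proof of Theorem~\ref{main}}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{main}, part (i)]
Let $h$ be $L$-Lipschitz with $\int_Xh\,d\nu=0$, and write $\|\cdot\|$ for
the norm of $L^2(\nu)$. For small $\eps>0$, the probability measure
$\mu_\eps=(1+\eps h)\nu$ has
$H(\mu_\eps)=\frac12\eps^2\|h\|^2+O(\eps^3)$. So by $T(K)$, the distance
$w_\eps=W_2(\mu_\eps,\nu)$ satisfies
\begin{equation}\label{weps}
\limsup_{\eps\to0^+}\frac{w_\eps}{\eps}\le\frac{\|h\|}{\sqrt K}.
\end{equation}
Fix $\delta>0$. Considering separately the cases $d(x,y)<\delta$ and
$d(x,y)\ge\delta$, we see that
\[
h(x)-h(y)\le G_\delta h(x)\,d(x,y)+\frac L\delta\,d(x,y)^2
\]
for all $x,y\in X$. Integrate this against an optimal coupling of
$\mu_\eps(dx)$ and $\nu(dy)$. The Cauchy--Schwarz inequality gives
\[
\eps\|h\|^2\le
\left(\int_X(G_\delta h)^2(1+\eps h)\,d\nu\right)^{1/2}w_\eps
+\frac L\delta\,w_\eps^2.
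\]
Dividing by $\eps$ and using \eqref{weps}, we obtain
$\sqrt K\,\|h\|^2\le\|G_\delta h\|\,\|h\|$. As $\delta\to0$, dominated
convergence gives $P(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part (ii)]
We may assume that $H(\mu)<\infty$. Let $g\in C(X)$, $0<\lambda<K$ and
$r>0$. By Lemma~\ref{key},
\[
\int_XQg\,d\nu
\le\liminf_{n\to\infty}E\bigl((K/\lambda)^nr\bigr)
\le E(r)
\le\int_Xg\,d\mu+\frac{1+r}{\lambda}\,H(\mu).
\]
Letting $r\to0$ and $\lambda\to K$ gives
$\int_XQg\,d\nu-\int_Xg\,d\mu\le H(\mu)/K$. In view of \eqref{duality},
this is $T(K)$.
\end{proof}

\begin{remark}
The theorem holds on any complete separable metric space, with bounded
Lipschitz test functions in $\LSI(K)$ and $P(K)$. Kantorovich's theorem is
valid there with $g$ bounded and continuous, and the proof of (i) is
unchanged. In the proof of (ii), compactness was used only to choose $y$
and to see that $u_r$ is Lipschitz. Take instead a minimizing sequence
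$(y_n)$ in \eqref{ur}. Since $u_r(x)\le g(x)$, a subsequence of $d(x,y_n)$
converges to some $D\le\sqrt{2(\sup g-\inf g)}$. Using $y_n$ as a
competitor and letting $n\to\infty$ gives \eqref{space} and \eqref{param}
with this $D$. Finally, $u_r$ is bounded and the bound on $D$ does not
depend on $x$, so \eqref{space} shows that $u_r$ is Lipschitz.
\end{remark}

\end{document}
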